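\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bbu}{\bar{\mathbf{u}}}
\newcommand{\bbv}{\bar{\mathbf{v}}}
\newcommand{\bbw}{\bar{\mathbf{w}}}
\newcommand{\st}{\mathrm{s}}
\newcommand{\oS}{\overline{S}}
\newcommand{\vavg}{[\mathbf{v}]_\rho}
\newcommand{\cD}{\mathcal{D}}
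\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ocE}{\overline{\mathcal{E}}}
\newcommand{\domain}{{\Omega\times\mathbb{R}^n}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Alignment for the Fokker-Planck-Navier-Stokes system]{A short proof of unconditional alignment for the Fokker-Planck-Navier-Stokes system with locally averaged Brinkman force}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Shvydkoy and Teolis proved that weak solutions of the Fokker-Planck-Navier-Stokes system with locally averaged Brinkman force converge exponentially fast to a Maxwellian and a constant flow moving with one common velocity. We give a short proof of this theorem. It combines the energy inequality, which is part of the notion of solution, with a single explicit test function, the logarithm of a heat flow. No smoothing of solutions, lower bound on the density, or spectral gap is involved. As a result, the theorem extends to all conservative alignment protocols of bounded strength and to all weak solutions of finite energy, and the rate of convergence is independent of the data.
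\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In the kinetic theory of sprays, a cloud of droplets is described by a distribution $f(t,x,v)$ which exchanges momentum with a viscous fluid of velocity $\bu(t,x)$ through a drag force, see \cite{Williams}. This note concerns the model of this kind introduced by Shvydkoy and Teolis \cite{ST}, where the particles are also subject to alignment and noise:
\begin{equation}\label{e:FPNS}
\begin{cases}
\partial_t f + v\cdot\nabla_x f + \alpha\nabla_v\cdot\big(\st_\rho(\vavg - v)f\big)
 = \beta\nabla_v\cdot\big((v-\bu_\e)f\big) + \sigma(\beta+\alpha\st_\rho)\Delta_v f,\\[2pt]
\partial_t\bu + (\bu\cdot\nabla)\bu + \nabla p = \nu\Delta\bu + \gamma\int_{\R^n}\big((v-\bu_\e)f\big)_\e\dd v,\\[2pt]
\nabla\cdot\bu = 0.
\end{cases}
\end{equation}
The system is posed on a torus $\Om$, and $\alpha,\beta,\gamma,\nu,\sigma>0$ are fixed. The subscript $\e$ stands for mollification in $x$. The fields $\rho$ and $\bv$ are the density and the macroscopic velocity of the particles, and the pair $(\st_\rho,[\cdot]_\rho)$ specifies the alignment protocol, see Section~\ref{s:EA}. One asks whether the two phases end up moving with the same velocity, whatever their initial state.

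For the pointwise drag and no noise, Carrillo, Choi, and Karper \cite{CCK} obtained alignment under an a priori integrability condition on $\rho$, Han-Kwan, Moussa, and Moyano \cite{HMM} treated small data, and Danchin and Shou \cite{DS} treated large data in two dimensions, with an algebraic rate. With noise, solutions near equilibrium were studied by Goudon, He, Moussa, and Zhang \cite{GHMZ}; see Dechicha and Hmidi \cite{DH} for weak solutions and general equilibria.

The main result of \cite{ST}, Theorem 3.5 there, is exponential relaxation for \eqref{e:FPNS} with large data. Its proof builds on \cite{Shv-EA,Shv-weak} and has several stages. Weak solutions are shown to be renormalized, to acquire a Gaussian lower bound, and to become smooth in the kinetic component. The lower bound yields a uniform spectral gap for the averaging. A system of differential inequalities for three Fisher informations is then closed in the manner of Villani \cite{Villani}. Choi and Shvydkoy \cite{CSh} have recently applied the Fisher information method to a compressible version of the model. Carrillo, Koo, and Song \cite{CKS} avoid spatial Fisher information for related kinetic equations, assuming pointwise bounds on macroscopic quantities.

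In this note we show that all of these stages can be bypassed. The argument consists of two observations.

\begin{itemize}
\item The kinetic equation is the \emph{linear, constant coefficient} Fokker-Planck equation centered at the limiting velocity, perturbed by a flux $R$ for which $\int |R|^2/f$ is bounded by the energy dissipation (Lemma~\ref{l:diss}). Nothing else about the nonlinear forces is needed.
\item The only part of the energy that the dissipation does not control directly is the entropy of $\rho$. It is the integral of $f$ against a function of $x$ alone, and for such functions the backward linear equation is solved by the heat flow on $\Om$. Testing with the logarithm of this solution absorbs $R$ and bounds the entropy of $\rho$ (Proposition~\ref{p:key}).
\end{itemize}

The general statement is Theorem~\ref{t:main}. For the Cucker-Smale protocol \cite{CS} it reads as follows.

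\begin{theorem}\label{t:CS}
Let $\st_\rho=\rho\ast\phi$ and $\vavg = (\bv\rho)\ast\phi/(\rho\ast\phi)$, where $\phi\geq0$ is bounded and even. Then, in any dimension, every weak solution of \eqref{e:FPNS} in the sense of Definition~\ref{d:weak} satisfies
\[
\|f-\mu_{\bbw}\|_1 + \|\bv-\bbw\|_{L^2(\rho)} + \|\bu-\bbw\|_2 \leq c_1e^{-c_2t},
\qquad
\bbw = \frac{\gamma\bbv_0+\beta|\Om|\bbu_0}{\gamma+\beta|\Om|}.
\]
The rate $c_2>0$ depends only on the parameters of the system, and $c_1$ depends in addition on the initial energy.
\end{theorem}

Theorem~\ref{t:main} contains \cite[Theorem 3.5]{ST} in full. It dispenses with the regularity, type-$(2,\infty)$, and spectral gap conditions on the model, and with the boundedness and higher moments of $f$. Existence and smoothing of solutions are separate results of \cite{ST}, which we neither reprove nor use. Our outside tools are the Poincar\'e, Csisz\'ar-Kullback, and Gaussian logarithmic Sobolev inequalities.

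Let us indicate where the ideas come from. The energy law, the conserved momentum, and the centered energy are those of \cite{ST}. Recovering coercivity over a window of time is well established in the $L^2$ theory \cite{AAMN,DHHM}. The closest precedent for Proposition~\ref{p:key} is the space-time logarithmic Sobolev inequality of Li and Lu \cite{LL1,LL2}, which grew out of \cite{Lu}. It also bounds the entropy of a forced kinetic flow by the velocity Fisher information and the action of the force. Those works treat confining potentials in the whole space and obtain sharp orders of decay, by means of Brenier maps, the second variation of the Wasserstein distance, and an approximation procedure. Our proposition is restricted to the flat torus and is not sharp, but its proof is one direct computation. Taking the logarithm of a backward solution is the Hopf-Cole transform of stochastic control \cite{Fleming}. The resulting bound is a dual form of the Girsanov-type entropy estimate for diffusions with different drifts, see \cite{BRS} and, in the kinetic case, \cite{QRW}. The explicit form of the Langevin flow on the torus was exploited for Wasserstein estimates in \cite{DEH}.

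\subsection{Notation}\label{ss:notation}

Let $\Om=\R^n/(L\Z)^n$, and let $\bu_\e=\bu\ast\chi_\e$, where $\chi_\e\geq0$ is smooth, even, and of unit mass. The distribution $f$ has mass one, and
\[
\rho=\int_{\R^n}f\dd v,\qquad \rho\bv=\int_{\R^n}vf\dd v,\qquad
\bbv=\int_\domain vf\dd v\dd x,\qquad \bbu=\frac1{|\Om|}\int_\Om\bu\dd x,
\]
with $\bv=0$ where $\rho=0$. To a vector field $\bg=\bg(x)$ we associate a probability density on $\domain$ and a flux,
\[
\mu_{\bg}=\frac{1}{|\Om|(2\pi\sigma)^{n/2}}\,e^{-|v-\bg|^2/2\sigma},\qquad
J_{\bg}=\sigma\nabla_vf+(v-\bg)f .
\]
Fluxes are measured in the norm
\[
\|F\|_f^2=\int_\domain\frac{|F|^2}{f}\dd v\dd x,
\]
where $0/0=0$. Thus the partial Fisher informations of \cite{ST} are $I_{vv}^{\bg}=\|J_{\bg}\|_f^2$ and $I_{vv}^{\bg,\st_\rho}=\|\sqrt{\st_\rho}\,J_{\bg}\|_f^2$. When $\nabla_vf\in L^1$, the definitions and the Cauchy-Schwarz inequality give
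\begin{equation}\label{e:J}
\int_{\R^n}J_{\bg}\dd v=\rho(\bv-\bg),\qquad
\|J_{\bg}-J_{\bh}\|_f=\|\bg-\bh\|_{L^2(\rho)},\qquad
\|F\|_1\leq\|F\|_f .
\end{equation}
We write $\kappa_\rho$ for the measure $\st_\rho\rho\dd x$. By the \emph{parameters} of the system we mean $n,L,\alpha,\beta,\gamma,\nu,\sigma,\chi_\e$, and the bound $\oS$ introduced below. Constants implied by $\lesssim$ depend on these only.

\subsection{Environmental averaging models}\label{s:EA}

Following \cite{Shv-EA,ST}, a model $\cM$ assigns to each probability density $\rho$ a kernel $\phi_\rho(x,y)\geq0$. The strength and the averaging are then determined $\rho$-a.e.\ by
\begin{equation}\label{e:model}
\st_\rho(x)=\int_\Om\phi_\rho(x,y)\rho(y)\dd y,\qquad
\st_\rho(x)\vavg(x)=\int_\Om\phi_\rho(x,y)\bv(y)\rho(y)\dd y .
\end{equation}

\begin{definition}
The model has \emph{bounded strength} if $\st_\rho\leq\oS$ for all $\rho$. It is \emph{conservative} if, for all $\rho$,
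\begin{equation}\label{e:cons}
\int_\Om\phi_\rho(x,y)\rho(x)\dd x=\st_\rho(y)\qquad\text{for $\rho$-a.e. }y.
\end{equation}
\end{definition}

Both properties are among the hypotheses of \cite[Theorem 3.5]{ST}, the first being the standing condition (S1) of that paper. The three examples named in that theorem are listed below. Here $\phi\geq0$ is bounded and even, with unit mass in the case of $\cM_\phi$, and $\{g_l\}$ is a finite partition of unity.
\[
\begin{array}{c|c|c|c}
\text{Model} & \cM_{\mathrm{CS}} & \cM_\phi & \cM_{\mathrm{seg}}\\ \hline
\rule{0pt}{20pt}\phi_\rho(x,y) & \phi(x-y) &
\displaystyle\int_\Om\frac{\phi(x-z)\phi(y-z)}{\rho\ast\phi(z)}\dd z &
\displaystyle\sum_l\frac{g_l(x)g_l(y)}{\int_\Om g_l\rho\dd z}\\[12pt]
\st_\rho & \rho\ast\phi & 1 & 1
\end{array}
\]
In each case the strength is bounded and the kernel is symmetric, so that \eqref{e:cons} holds. From now on $\cM$ is a conservative model of bounded strength.

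\section{Weak solutions}

\subsection{Energy and entropy}

In terms of fluxes, the kinetic equation in \eqref{e:FPNS} is
\begin{equation}\label{e:flux}
\partial_tf+v\cdot\nabla_xf=\nabla_v\cdot F,\qquad F=\beta J_{\bu_\e}+\alpha\st_\rho J_{\vavg}.
\end{equation}
The energy and its dissipation are
\begin{align*}
\cE&=\sigma\int_\domain f\log\frac{f}{\mu_0}\dd v\dd x+\frac{\beta}{2\gamma}\|\bu\|_2^2,\\
\cD&=\beta I_{vv}^{\bu_\e}+\alpha I_{vv}^{\bv,\st_\rho}+\alpha(\bv,\bv-\vavg)_{\kappa_\rho}+\frac{\beta\nu}{\gamma}\|\nabla\bu\|_2^2 .
\end{align*}
Smooth, rapidly decaying solutions satisfy $\ddt\cE=-\cD$. Indeed, the derivative of the entropy term is $-\int J_0\cdot F/f$. We insert $J_0=J_{\bu_\e}+\bu_\e f$ in the $\beta$-part and $J_0=J_{\bv}+\bv f$ in the $\alpha$-part, and use \eqref{e:J}. This produces the first three terms of $-\cD$ together with $-\beta\int\bu_\e\cdot(\bv-\bu_\e)\rho\dd x$, which cancels the work of the drag on the fluid. For weak solutions the law is imposed as an inequality, as in the Leray-Hopf theory.

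We recall two classical inequalities. The Csisz\'ar-Kullback inequality \cite{Csiszar} states that for probability densities $p,q$,
\begin{equation}\label{e:CK}
\|p-q\|_1^2\leq2\int p\log\frac pq .
\end{equation}
The logarithmic Sobolev inequality of Gross \cite{Gross} states that for a Gaussian density $M$ on $\R^n$ with covariance $\sigma\,\mathrm{Id}$ and any probability density $p$,
\begin{equation}\label{e:LSI}
\int_{\R^n}p\log\frac pM\dd v\leq\frac\sigma2\int_{\R^n}p\,\Big|\nabla_v\log\frac pM\Big|^2\dd v .
\end{equation}

\subsection{The class of solutions}

\begin{definition}\label{d:weak}
A distributional solution $(f,\bu)$ of \eqref{e:FPNS} on $[0,\infty)$ is called a \emph{weak solution} if the following conditions hold.
\begin{itemize}
\item[(i)] Each $f(t)$ is a probability density, and $t\mapsto f(t)$ is continuous in the sense of distributions. The moment $\int|v|^2f$ is locally bounded in time, and $\|\nabla_vf\|_f^2$ is locally integrable in time.
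\item[(ii)] The velocity $\bu$ is weakly continuous in $L^2(\Om)$ and belongs to $L^2_{\mathrm{loc}}([0,\infty);H^1(\Om))$.
\item[(iii)] $\cE(0)<\infty$, and there is a set $G\subset[0,\infty)$ of full measure, containing $0$, such that
\begin{equation}\label{e:EI}
\cE(t_1)+\int_{t_0}^{t_1}\cD\dd t\leq\cE(t_0)\qquad\text{for all }t_0\in G,\ t_1\geq t_0 .
\end{equation}
\end{itemize}
\end{definition}

The solutions considered in \cite[Theorem 3.5]{ST} are those described in \cite[Theorem 2.5]{ST}, and they belong to this class. They satisfy (i), (ii), further bounds which we do not need, and the inequality $\ddt\cE\leq-\cD$ in distributions on $[0,\infty)$. The latter means that $\cE(t)+\int_0^t\cD$ agrees a.e.\ with a non-increasing function not exceeding $\cE(0)$. This gives \eqref{e:EI} for a.e.\ $t_1$, and then for all $t_1$ because $\cE$ is weakly lower semicontinuous.

For a weak solution $F\in L^1([t_0,t_1]\times\domain)$; note that $\int\st_\rho|\vavg|\rho\dd x\leq\oS\int|v|f$ by \eqref{e:model} and \eqref{e:cons}. Hence \eqref{e:flux} implies, for all $0\leq t_0<t_1$,
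\begin{equation}\label{e:test}
\int_\domain\psi f\dd v\dd x\,\bigg|_{t_0}^{t_1}
=\int_{t_0}^{t_1}\!\!\int_\domain\Big(f\,(\partial_t\psi+v\cdot\nabla_x\psi)-F\cdot\nabla_v\psi\Big)\dd v\dd x\dd t
\end{equation}
whenever $\psi$ is smooth, $\nabla_x\psi$ and $\nabla_v\psi$ are bounded, and $\psi$, $\partial_t\psi$ grow at most linearly in $v$. To see this, multiply $\psi$ by a cutoff $\zeta(v/N)$ and let $N\to\infty$ by dominated convergence.

\section{Alignment and synchronization}

\subsection{Properties of conservative models}

We need two standard consequences of \eqref{e:cons}, see \cite{Shv-EA}.

\begin{lemma}\label{l:cons}
For every $\bv\in L^2(\rho)$,
\[
\int_\Om(\bv-\vavg)\dd\kappa_\rho=0,\qquad
\|\bv-\vavg\|_{L^2(\kappa_\rho)}^2\leq2(\bv,\bv-\vavg)_{\kappa_\rho}.
\]
In particular, all four terms of $\cD$ are non-negative.
\end{lemma}

\begin{proof}
The identity follows from \eqref{e:model}, \eqref{e:cons}, and Fubini's theorem. By the Cauchy-Schwarz inequality,
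\[
\st_\rho(x)|\vavg(x)|^2\leq\int_\Om\phi_\rho(x,y)|\bv(y)|^2\rho(y)\dd y .
\]
Integrating against $\rho(x)\dd x$ gives $\|\vavg\|_{L^2(\kappa_\rho)}\leq\|\bv\|_{L^2(\kappa_\rho)}$. Expanding the square shows that this is equivalent to the stated inequality.
\end{proof}

Let us take $\psi=v_i$ in \eqref{e:test} and test the fluid equation with constant vectors. By \eqref{e:J} and Lemma~\ref{l:cons},
\[
\ddt\bbv=-\beta\int_\Om(\bv-\bu_\e)\rho\dd x,\qquad
|\Om|\ddt\bbu=\gamma\int_\Om(\bv-\bu_\e)\rho\dd x .
\]
Therefore the vector
\begin{equation}\label{e:w}
\bbw=\frac{\gamma\bbv+\beta|\Om|\bbu}{\gamma+\beta|\Om|}
\end{equation}
does not depend on time.

\subsection{Centered entropy}

We center the entropy and the energy at $\bbw$:
\[
\cH=\sigma\int_\domain f\log\frac{f}{\mu_{\bbw}}\dd v\dd x,\qquad
\ocE=\cH+\frac{\beta}{2\gamma}\|\bu-\bbw\|_2^2 .
\]
Expanding the squares and using \eqref{e:w}, we find that $\cE-\ocE=\frac{\gamma+\beta|\Om|}{2\gamma}|\bbw|^2$ is constant. So \eqref{e:EI} holds with $\ocE$ in place of $\cE$. Moreover,
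\[
\cH=\sigma\int_\domain f\log\frac f{\mu_{\bv}}\dd v\dd x+\frac12\|\bv-\bbw\|_{L^2(\rho)}^2,
\]
where the first term is non-negative. Together with \eqref{e:CK} this gives
\begin{equation}\label{e:norms}
\|f-\mu_{\bbw}\|_1+\|\bv-\bbw\|_{L^2(\rho)}+\|\bu-\bbw\|_2\lesssim\ocE^{\,1/2}.
\end{equation}

Next we write \eqref{e:flux} as a perturbation of the linear Fokker-Planck equation centered at $\bbw$:
\begin{equation}\label{e:pert}
\partial_tf+v\cdot\nabla_xf=\nabla_v\cdot(J_{\bbw}+R),\qquad
R=\beta J_{\bu_\e}+\alpha\st_\rho J_{\vavg}-J_{\bbw}.
\end{equation}

\begin{lemma}\label{l:diss}
For a.e.\ $t$ we have $\ I_{vv}^{\bbw}+\|\bu-\bbw\|_2^2+\|R\|_f^2\lesssim\cD$.
\end{lemma}

\begin{proof}
Since $\rho$ has mass one, the Poincar\'e inequality gives
\begin{equation}\label{e:moll}
\|\bu_\e-\bbu\|_{L^2(\rho)}\leq\|\bu_\e-\bbu\|_\infty\leq\|\chi_\e\|_2\|\bu-\bbu\|_2\lesssim\|\nabla\bu\|_2 .
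\end{equation}
Hence, by \eqref{e:J},
\[
\|J_{\bbu}\|_f\leq\|J_{\bu_\e}\|_f+\|\bu_\e-\bbu\|_{L^2(\rho)}\lesssim\sqrt{\cD}.
\]
The vector $\bbw$ lies on the segment joining $\bbu$ and $\bbv$, so
\[
|\bbw-\bbu|\leq|\bbv-\bbu|=\Big|\int_\domain J_{\bbu}\dd v\dd x\Big|\leq\|J_{\bbu}\|_f\lesssim\sqrt{\cD}.
\]
The triangle inequality now yields $\|J_{\bbw}\|_f+\|\bu-\bbw\|_2\lesssim\sqrt{\cD}$. Finally, by Lemma~\ref{l:cons},
\[
\|\st_\rho J_{\vavg}\|_f\leq\oS^{1/2}\Big(\|\sqrt{\st_\rho}\,J_{\bv}\|_f+\|\bv-\vavg\|_{L^2(\kappa_\rho)}\Big)\lesssim\sqrt{\cD}.
\]
Thus each of the three terms of $R$ is controlled.
\end{proof}

\subsection{Hypocoercivity}

The following estimate uses only condition (i) and the equation in \eqref{e:pert}. The particular form of $R$ plays no role in it.

\begin{proposition}\label{p:key}
There is a time $T=T(n,L,\sigma)$ such that, whenever $t_0\geq0$ and $t_1\geq t_0+T$,
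\begin{equation}\label{e:key}
\cH(t_1)\leq\frac12\sqrt{\cH(t_0)\cH(t_1)}+\frac12I_{vv}^{\bbw}(t_1)+\frac14\int_{t_0}^{t_1}\|R\|_f^2\dd t .
\end{equation}
\end{proposition}

\begin{proof}
Let
\[
b(\tau)=1-e^{-\tau},\qquad a(\tau)=\sigma\int_0^\tau b(r)^2\dd r .
\]
Since $a(\tau)$ increases to infinity, we can fix $T$ so that $\sum_{k\neq0}e^{-a(T)|k|^2}\leq\frac14$, the sum being taken over $k\in\frac{2\pi}L\Z^n$. Let $\eta>0$ be a smooth function on $\Om$ with mean value $\bar\eta$. Expanding it in a Fourier series, we see that
\begin{equation}\label{e:heat}
\|e^{a(\tau)\Delta}\eta-\bar\eta\|_\infty\leq\frac{1}{4|\Om|}\|\eta-\bar\eta\|_1,\qquad\tau\geq T .
\end{equation}

\smallskip
\noindent\emph{Step 1: the test function.} For $t\in[t_0,t_1]$ put $\tau=t_1-t$ and
\[
g(t,x,v)=\big(e^{a(\tau)\Delta}\eta\big)\big(x+\tau\bbw+b(\tau)(v-\bbw)\big),
\]
so that $g(t_1,x,v)=\eta(x)$. For the backward operator $\cL=\partial_t+v\cdot\nabla_x-(v-\bbw)\cdot\nabla_v+\sigma\Delta_v$, the chain rule gives
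\[
\cL g=(\sigma b^2-a')\,\Delta_xg+(1-b-b')\,(v-\bbw)\cdot\nabla_xg=0 .
\]
Consequently, $\psi=\log g$ solves $\cL\psi=-\sigma|\nabla_v\psi|^2$. Since $g\geq\min\eta>0$, the function $\psi$ is bounded together with its derivatives in $x$ and $v$, and $\partial_t\psi$ grows at most linearly in $v$. We may therefore use it in \eqref{e:test}, with $F=J_{\bbw}+R$. Integrating the term $\sigma\nabla_vf\cdot\nabla_v\psi$ by parts and completing the square, we obtain
\begin{equation}\label{e:dual}
\begin{split}
\int_\Om\rho(t_1)\log\eta\dd x-\int_\domain f(t_0)\log g(t_0)\dd v\dd x
&=\int_{t_0}^{t_1}\!\!\int_\domain\big(-\sigma f|\nabla_v\psi|^2-R\cdot\nabla_v\psi\big)\dd v\dd x\dd t\\
&\leq\frac1{4\sigma}\int_{t_0}^{t_1}\|R\|_f^2\dd t .
\end{split}
\end{equation}

\smallskip
\noindent\emph{Step 2: the term at time $t_0$.} Integrating in $x$ first, we see that $\int(g(t_0)-\bar\eta)\mu_{\bbw}\dd x\dd v=0$. Hence, by $\log g\leq g-1$ and \eqref{e:heat},
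\begin{equation}\label{e:initial}
\begin{split}
\int_\domain f(t_0)\log g(t_0)\dd v\dd x
&\leq\bar\eta-1+\int_\domain(f(t_0)-\mu_{\bbw})(g(t_0)-\bar\eta)\dd v\dd x\\
&\leq\bar\eta-1+\frac1{4|\Om|}\|f(t_0)-\mu_{\bbw}\|_1\|\eta-\bar\eta\|_1 .
\end{split}
\end{equation}

\smallskip
\noindent\emph{Step 3: the choice of $\eta$.} Let $\delta>0$, and take $\eta=\delta+|\Om|\rho_j$, where $\rho_j$ are mollifications of $\rho(t_1)$ converging to it almost everywhere. Then $\bar\eta=1+\delta$ and
\[
|\Om|^{-1}\|\eta-\bar\eta\|_1\leq\big\|\rho(t_1)-|\Om|^{-1}\big\|_1\leq\|f(t_1)-\mu_{\bbw}\|_1 .
\]
By \eqref{e:CK}, the right hand side of \eqref{e:initial} is at most $\delta+\frac1{2\sigma}\sqrt{\cH(t_0)\cH(t_1)}$. We insert this into \eqref{e:dual} and let $j\to\infty$ by Fatou's lemma, which applies because $\log\eta\geq\log\delta$. Using $\log(|\Om|\rho)\leq\log(\delta+|\Om|\rho)$ and then letting $\delta\to0$, we arrive at
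\begin{equation}\label{e:macro}
\sigma\int_\Om\rho(t_1)\log\big(|\Om|\rho(t_1)\big)\dd x\leq\frac12\sqrt{\cH(t_0)\cH(t_1)}+\frac14\int_{t_0}^{t_1}\|R\|_f^2\dd t .
\end{equation}
On the other hand, \eqref{e:LSI} applied for a.e.\ $x$ to $p=f(x,\cdot)/\rho(x)$ and $M=|\Om|\mu_{\bbw}$ gives
\[
\cH-\sigma\int_\Om\rho\log(|\Om|\rho)\dd x=\sigma\int_\domain f\log\frac{f}{\rho M}\dd v\dd x\leq\frac12I_{vv}^{\bbw}.
\]
Adding this inequality at time $t_1$ to \eqref{e:macro} proves \eqref{e:key}.
\end{proof}

\begin{theorem}\label{t:main}
Let $\cM$ be a conservative model of bounded strength, in any dimension $n$. There are constants $C,c>0$, depending only on the parameters of the system, such that every weak solution of \eqref{e:FPNS} satisfies, for all $t\geq0$,
\begin{equation}\label{e:decay}
\ocE(t)\leq Ce^{-2ct}\,\ocE(0),
\end{equation}
and
\begin{equation}\label{e:main}
\|f-\mu_{\bbw}\|_1+\|\bv-\bbw\|_{L^2(\rho)}+\|\bu-\bbw\|_2\leq C\,\ocE(0)^{1/2}e^{-ct},
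\qquad\bbw=\frac{\gamma\bbv_0+\beta|\Om|\bbu_0}{\gamma+\beta|\Om|}.
\end{equation}
In particular, this holds for the models $\cM_{\mathrm{CS}}$, $\cM_\phi$, and $\cM_{\mathrm{seg}}$, with no condition of Bochner positivity or of full support.
\end{theorem}

\begin{proof}
Fix $t_0\in G$ and let $t_*=t_0+T+1$. Almost every $t_1\in(t_*-1,t_*)$ belongs to $G$. For such $t_1$ the energy inequality gives $\ocE(t_*)\leq\ocE(t_1)$, and also $\cH(t_0),\cH(t_1)\leq\ocE(t_0)$. Proposition~\ref{p:key} and Lemma~\ref{l:diss} therefore imply, for a.e.\ $t_1\in(t_*-1,t_*)$,
\[
\ocE(t_*)\leq\cH(t_1)+\frac\beta{2\gamma}\|\bu(t_1)-\bbw\|_2^2
\leq\frac12\ocE(t_0)+C_0\cD(t_1)+C_0\int_{t_0}^{t_*}\cD\dd t,
\]
where $C_0$ depends only on the parameters. We integrate in $t_1$ and apply the energy inequality once more:
\[
\ocE(t_*)\leq\frac12\ocE(t_0)+2C_0\big(\ocE(t_0)-\ocE(t_*)\big).
\]
In other words,
\[
\ocE(t_0+T+1)\leq\theta\,\ocE(t_0),\qquad\theta=\frac{4C_0+1}{4C_0+2}<1 .
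\]
For a.e.\ $t_0\in[0,T+1)$, all the times $t_0+k(T+1)$, $k=0,1,\dots$, lie in $G$. Iterating and using $\ocE(t_0)\leq\ocE(0)$, we obtain
\[
\ocE(t)\leq\theta^{\frac{t}{T+1}-1}\,\ocE(0)
\]
for a.e.\ $t$. By \eqref{e:EI} the bound extends to every $t$, which proves \eqref{e:decay}. The estimate \eqref{e:main} follows from \eqref{e:norms} and the conservation of \eqref{e:w}.
\end{proof}

\begin{remark}
The averaging of the drag was needed only for the bound \eqref{e:moll}. When $n=2$, it can be replaced by Trudinger's inequality \cite{Trudinger}, an idea taken from \cite{DS}. That inequality provides $\lambda,K>0$, depending only on $\Om$, such that $|\Om|^{-1}\int_\Om e^{\lambda U^2}\dd x\leq K$ for $U=|\bu-\bbu|/\|\nabla\bu\|_2$. Applying $yz\leq y\log y+e^z$ with $y=|\Om|\rho$ and $z=\lambda U^2$, we get
\[
\lambda\int_\Om U^2\rho\dd x\leq\int_\Om\rho\log(|\Om|\rho)\dd x+K\leq\frac{\cE(0)}\sigma+K .
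\]
Thus $\|\bu-\bbu\|_{L^2(\rho)}^2\lesssim(1+\cE(0))\|\nabla\bu\|_2^2$, which also shows that $\bu f$ is integrable. So in two dimensions Theorem~\ref{t:main} remains true for weak solutions of \eqref{e:FPNS} with the mollification removed from the system and from $\cD$. In that case $C$ and $c$ depend also on $\cE(0)$.
\end{remark}

\end{document}
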